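\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[top=2.5cm, bottom=2.5cm, left=1.8cm, right=1.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Tidal field tensor and cosmological constant for arbitrary metrics in the \textsl{n}-dimensional four-index gravitational field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the four-index theory of gravitation, the Weyl tensor is proportional to a tidal field tensor. Moulin found this tensor for static spherical fields in four dimensions and, assuming $g_{00}g_{11}=-1$, obtained the cosmological constant as an integration constant. We determine the tidal tensor measured by an observer field for any metric, any matter and any dimension $n\geq4$. We then prove that the Weyl equation and the four-index conservation law are together equivalent to Einstein's equation with an arbitrary constant $\Lambda$, provided that the velocity gradient of the observers generically avoids an explicit set of codimension $(n-1)(n-3)$. It is enough for the vorticity to exceed one third of the shear. No symmetry, no condition on the curvature and no condition on initial data are needed. Exact vacuum solutions show that both the excluded set and the factor one third are optimal. For stationary fields, a non-zero vorticity at a single point is sufficient.
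\end{abstract}

\section{Introduction}
Einstein's equation relates matter to the traces of the curvature and leaves out the Weyl tensor $C_{ijkl}$. Four-index equations which keep the whole curvature were proposed by Zakir \cite{Zakir} and Moulin \cite{Moulin17,Moulin}, and Labbi has characterized their geometric side \cite{Labbi}. Their traceless part is the Weyl equation $C_{ijkl}=-(n-3)\chi T^{(F)}_{ijkl}$, which has a content only once the tidal tensor $T^{(F)}_{ijkl}$ is specified.

For $n=4$, a static spherical metric and a perfect fluid, Moulin \cite{Moulin} found
\begin{equation}
T^{(F)ij}{}_{kl}=-\frac{2}{\chi}\,[\,C^{ij}{}_{kl}\,]_{|g_{00}|=1}. \label{moulin}
\end{equation}
His main result is that, in vacuum and with the additional relation $g_{00}g_{11}=-1$, the Weyl equation gives the Schwarzschild--de Sitter metric with $\Lambda$ as an integration constant. He left open the case of a general metric and a general energy-momentum tensor. The present article treats this general case.

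Two other ways of obtaining $\Lambda$ by integration are close to ours. The first is the trace-free Einstein equation \cite{Einstein,EllisTF}, which postulates all of Einstein's equations except one. The second is Harada's Cotton gravity \cite{Harada}, written as a Codazzi equation by Mantica and Molinari \cite{MM}. This theory is underdetermined \cite{CN}. Feng and Chen argue that its extra solutions disappear on generic backgrounds, and exclude them by a further equation and a choice of initial data \cite{FC}. For static metrics, Colombo, Mastropietro and Rigoli prove a reduction to Einstein's equation, up to two constants, under an injectivity condition on the Weyl tensor \cite{CMR}. The system studied here turns out to be Cotton gravity supplemented by the Weyl equation. For this system we obtain an exact and optimal criterion which does not involve the curvature, so that it also covers conformally flat and highly symmetric metrics.

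The article proceeds as follows. \\
In section \ref{s2}, we determine $T^{(F)}_{ijkl}$ in general, prove its uniqueness and recover (\ref{moulin}). \\
In section \ref{s3}, we integrate the equations for an arbitrary metric. The main result is in part \ref{s32} and its optimality is proved in part \ref{s34}. \\
In section \ref{s4}, we treat stationary metrics, and the Schwarzschild problem in $n$ dimensions without assuming $g_{00}g_{11}=-1$. \\
In section \ref{s5}, the Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric shows that no tidal tensor built from the metric and the matter alone could give the same equivalence.

\section{Covariant four-index tidal field equation}\label{s2}
\subsection{The four-index equations in \textit{n} dimensions}\label{s21}
Space-time is connected, of dimension $n\geq4$, and all fields are smooth. We take $c=1$, $R_{jl}=g^{ik}R_{ijkl}$ and the signature $(-+\dots+)$. The opposite signature, used in \cite{Moulin}, changes the sign of both sides of (\ref{moulin}). For symmetric tensors $X$ and $Y$ we write
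\begin{gather}
(X\wedge Y)_{ijkl}=X_{ik}Y_{jl}-X_{jk}Y_{il}+X_{jl}Y_{ik}-X_{il}Y_{jk},\nonumber\\
\widehat X=X-\frac{\tr X}{n-1}\,g,\qquad
\mathcal M[X]=\frac{1}{n-2}\,g\wedge\Big(X-\frac{\tr X}{2(n-1)}\,g\Big). \label{defs}
\end{gather}
The first map has the inverse $X=\widehat X-(\tr\widehat X)g$. With the Einstein tensor $G_{jl}$, we have
\begin{equation}
\widehat G_{jl}=R_{jl}-\frac{R}{2(n-1)}g_{jl},\qquad C_{ijkl}=R_{ijkl}-\frac{1}{n-2}(g\wedge\widehat G)_{ijkl}. \label{weyl}
\end{equation}
The four-index matter tensor of \cite{Moulin} is $T^{(M)}=\mathcal M[T]$, where $T_{jl}$ is the usual energy-momentum tensor. The four-index equation splits into $\mathcal M[G]=\chi T^{(M)}$, which is Einstein's equation with $\Lambda=0$, and the Weyl equation. The first part cannot be imposed if $\Lambda$ is to come from an integration. We therefore keep only the Weyl equation and the conservation law of \cite{Moulin}:
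\begin{align}
C_{ijkl}&=-(n-3)\chi\,T^{(F)}_{ijkl}, \label{W}\\
\nabla^i\big(T^{(M)}_{ijkl}+T^{(F)}_{ijkl}\big)&=0. \label{Cons}
\end{align}
The departure from Einstein's equation will be measured by
\begin{equation}
D_{jl}=G_{jl}-\chi T_{jl},\qquad Z_{jl}=\widehat D_{jl}. \label{DZ}
\end{equation}

\subsection{Components of the Weyl tensor relative to an observer}\label{s22}
Formula (\ref{moulin}) singles out the static observers. We replace them by any unit timelike field $u$, and set $h_{jl}=g_{jl}+u_ju_l$. The indices $0$ and $a,b,c,d=1,\dots,n-1$ now refer to an orthonormal frame with $e_0=u$. Repeated spatial indices are summed, and $X_{\langle ab\rangle}=X_{ab}-X_{cc}\delta_{ab}/(n-1)$. The following decomposition is standard \cite{EvE,HOW}.

The curvature consists of three algebraically independent blocks: $R_{abcd}$, $R_{abc0}$ and the symmetric matrix $\tau_{ab}=R_{a0b0}$. With $S_{ab}=R_{cacb}$, we have
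\begin{equation}
R_{ab}=S_{ab}-\tau_{ab},\qquad G_{ab}=S_{ab}-\tfrac12S_{cc}\delta_{ab}-\tau_{ab}+\tau_{cc}\delta_{ab}. \label{Gab}
\end{equation}
The Weyl tensor has the components
\begin{equation}
C_{a0b0}=E_{ab},\qquad C_{abc0}=H_{abc},\qquad C_{abcd}=W_{abcd}+\frac{1}{n-3}(h\wedge E)_{abcd}, \label{blocks}
\end{equation}
where $W$ is traceless and the last coefficient follows from $C_{cacb}=E_{ab}$. We denote the tensor with components (\ref{blocks}) by $\mathcal C[W,H,E]$. By (\ref{weyl}), $W_{abcd}$ is the totally traceless part of $R_{abcd}$ in $n-1$ dimensions, which is zero for $n=4$, and
\begin{align}
H_{abc}&=R_{abc0}-\frac{1}{n-2}\big(\delta_{ac}R_{dbd0}-\delta_{bc}R_{dad0}\big),\\
E_{ab}&=\tau_{\langle ab\rangle}+\frac{R_{\langle ab\rangle}}{n-2}
=S_{\langle ab\rangle}-\frac{n-3}{n-2}\,G_{\langle ab\rangle}. \label{E}
\end{align}
Only $E$ depends on the block $\tau$.

\subsection{Determining the tensor $T^{(F)}_{ijkl}$ for an arbitrary metric}\label{s23}
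For a static metric $-N^2dt^2+h$, the block $R_{abcd}$ is the curvature of $h$, $R_{abc0}=0$, and $N\tau$ is the spatial Hessian of $N$. The effect of setting $N=1$ in (\ref{moulin}) is therefore to discard $\tau$. This leads us to two requirements which make sense for every metric:
\begin{itemize}
\item[(i)] the frame components of $T^{(F)}$ are fixed functions, not necessarily linear, of $R_{abcd}$, $R_{abc0}$ and the stresses $T_{ab}$ at the same point;
\item[(ii)] equation (\ref{W}) holds whenever $G_{jl}=\chi T_{jl}$.
\end{itemize}
The second is the compatibility requirement used in \cite{Moulin}.

Let us give arbitrary values to the arguments in (i), respecting their algebraic symmetries. The map $\tau_{ab}\mapsto\tau_{cc}\delta_{ab}-\tau_{ab}$ has the eigenvalues $-1$ and $n-2$. By (\ref{Gab}), there is thus a unique $\tau$ for which $G_{ab}=\chi T_{ab}$. The resulting $R_{ijkl}$ is the curvature at the origin of the metric $\eta_{jl}-\frac13R_{jilk}x^ix^k$. This metric solves Einstein's equation with the source $G_{jl}/\chi$, whose stresses at the origin are the chosen ones. Requirement (ii) and (\ref{E}) then force
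\begin{equation}
\boxed{\;T^{(F)}=-\frac{1}{(n-3)\chi}\;\mathcal C\Big[\,W,\;H,\;S_{\langle ab\rangle}-\frac{n-3}{n-2}\,\chi T_{\langle ab\rangle}\Big]\;} \label{TF}
\end{equation}
Conversely, (\ref{TF}) obeys (i) and does not depend on the choice of the $e_a$. By (\ref{E}), it satisfies for every metric and every $T_{jl}$ the identity
\begin{equation}
C+(n-3)\chi T^{(F)}=-\frac{n-3}{n-2}\;\mathcal C[0,0,D_{\langle ab\rangle}],
\end{equation}
which implies (ii). We have proved:

\medskip\noindent\textbf{Result 1.} \textit{The tensor (\ref{TF}) is the only one satisfying (i) and (ii). With this tensor, the Weyl equation (\ref{W}) is equivalent to}
\begin{equation}
D_{\langle ab\rangle}=0. \label{iso}
\end{equation}

For $n=4$, these are five of the ten Einstein equations. The energy constraint, the momentum constraints and the spatial trace are all missing. Equation (\ref{iso}) also follows from the usual action when $\delta g^{jl}$ is restricted to be spatial and traceless.

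For a static metric with $T_{\langle ab\rangle}=0$, the relations (\ref{TF}) and (\ref{E}) give
\begin{equation}
T^{(F)}=-\frac{\mathcal C[W,0,S_{\langle ab\rangle}]}{(n-3)\chi},\qquad [\,C\,]_{N=1}=\mathcal C\Big[W,0,\frac{S_{\langle ab\rangle}}{n-2}\Big].
\end{equation}
When $n=4$, we have $W=0$ and we recover (\ref{moulin}) with its factor $2$, now without spherical symmetry. When $n>4$, the two tensors are in general not proportional.

\subsection{Energy-momentum conservation}\label{s24}
Differentiating (\ref{defs}) gives
\begin{equation}
(n-2)\nabla^i\mathcal M[X]_{ijkl}=\nabla_k\widehat X_{jl}-\nabla_l\widehat X_{jk}+g_{jl}\nabla^iX_{ik}-g_{jk}\nabla^iX_{il}. \label{divM}
\end{equation}
Contracted with $g^{jl}$, the first two terms on the right give $-\nabla^iX_{ik}$, and the whole right-hand side gives $(n-2)\nabla^iX_{ik}$. Hence (\ref{divM}) vanishes if and only if $\nabla_k\widehat X_{jl}=\nabla_l\widehat X_{jk}$, and $X$ is then conserved.

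The Bianchi identity states that $\mathcal M[G]-C/(n-3)$ has zero divergence \cite{Moulin}. If (\ref{W}) holds, we have
\begin{equation}
\chi\big(T^{(M)}+T^{(F)}\big)=\Big(\mathcal M[G]-\frac{C}{n-3}\Big)-\mathcal M[D].
\end{equation}
The law (\ref{Cons}) is then equivalent to the Codazzi equation
\begin{equation}
\nabla_iZ_{jl}=\nabla_jZ_{il}, \label{cod}
\end{equation}
which is the equation of Cotton gravity \cite{Harada,MM}. The system (\ref{W}), (\ref{Cons}) is thus equivalent to the pair (\ref{iso}), (\ref{cod}), and it implies $\nabla^jT_{jl}=0$.

\section{Arbitrary metric}\label{s3}
\subsection{Regular and exceptional observers}\label{s31}
Let $K_{ab}=\nabla_au_b$ be the spatial velocity gradient. Its symmetric traceless part is the shear $\sigma_{ab}$ and its antisymmetric part is the vorticity $\omega_{ab}$. We write $|\sigma|^2=\sigma_{ab}\sigma_{ab}$ and $|\omega|^2=\omega_{ab}\omega_{ab}$. We call $u$ \textit{exceptional} at a point if
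\begin{equation}
K_{ab}=\theta\,\delta_{ab}+2v_aw_b+w_av_b \label{exc}
\end{equation}
for some number $\theta$ and spatial vectors $v$, $w$. Otherwise we call it \textit{regular}.

Relation (\ref{exc}) is equivalent to $2K_{ab}-K_{ba}-\theta\delta_{ab}=3v_aw_b$. It therefore says that the matrix $2K-K^{T}$ has a real eigenvalue $\theta$ whose eigenspace has dimension at least $n-2$. This property is preserved under limits, so the regular points form an open set. The exceptional matrices are the multiples of the identity together with a manifold of dimension $2(n-1)$. Their codimension is $(n-1)^2-2(n-1)=(n-1)(n-3)$.

\subsection{Integration of the four-index equations}\label{s32}
Let us assume (\ref{iso}) and (\ref{cod}). The first equation says that $Z_{ab}$ is proportional to $\delta_{ab}$, so that
\begin{equation}
Z_{jl}=\alpha\,g_{jl}+\beta\,u_ju_l+u_jq_l+q_ju_l,\qquad u^jq_j=0, \label{Zform}
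\end{equation}
with smooth $\alpha$, $\beta$, $q_j$. These $n+1$ functions represent the missing Einstein equations. We will show that $q$ and $\beta$ vanish at the regular points.

The spatial components of $u$ are zero. Writing $\alpha_a=\nabla_a\alpha$, we therefore have
\begin{equation}
\nabla_aZ_{bc}=\alpha_a\delta_{bc}+K_{ab}q_c+K_{ac}q_b ,
\end{equation}
where no derivative of $\beta$ or $q$ appears. The spatial components of (\ref{cod}) become
\begin{equation}
\alpha_a\delta_{bc}-\alpha_b\delta_{ac}+(K_{ab}-K_{ba})q_c+K_{ac}q_b-K_{bc}q_a=0. \label{key}
\end{equation}
Suppose that $q\neq0$ at some point, and choose there $e_1=q/|q|$. Let $\mu,\nu$ run over $2,\dots,n-1$. They take at least two values because $n\geq4$. Three choices of $(a,b,c)$ in (\ref{key}) give, without summation:
\begin{align}
(\mu,\nu,\nu),\ \mu\neq\nu:&\qquad \alpha_\mu=0,\\
(\mu,1,\nu):&\qquad |q|\,K_{\mu\nu}=\alpha_1\delta_{\mu\nu},\\
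(\mu,1,1):&\qquad \alpha_\mu+|q|\,(2K_{\mu1}-K_{1\mu})=0.
\end{align}
Thus $K_{\mu\nu}=\theta\delta_{\mu\nu}$ with $\theta=\alpha_1/|q|$, and $K_{1\mu}=2K_{\mu1}$. This is (\ref{exc}) with $v=e_1$, $w_\mu=K_{\mu1}$ and $w_1=(K_{11}-\theta)/3$. Consequently $q=0$ on the open set of regular points.

On any open set where $q=0$, the component $\nabla_aZ_{0b}=\nabla_0Z_{ab}$ of (\ref{cod}) reads
\begin{equation}
-\beta K_{ab}=(u^j\nabla_j\alpha)\,\delta_{ab}, \label{beta}
\end{equation}
a relation already found in \cite{MM} for Codazzi tensors of perfect fluid form. If $\beta\neq0$, then $K$ is a multiple of the identity, which is exceptional. Hence
\begin{equation}
q=0,\quad\beta=0\qquad\text{at every regular point.} \label{local}
\end{equation}
If the regular points are dense, continuity gives $Z=\alpha g$ everywhere. The contraction of (\ref{cod}) then gives $(n-1)\nabla_i\alpha=0$, so $\alpha$ is constant and $D=Z-(\tr Z)g=-(n-1)\alpha g$. Conversely, if $D$ is a constant multiple of $g$, then (\ref{iso}) and (\ref{cod}) hold for every $u$. Setting $\Lambda=(n-1)\alpha$, we obtain our main result:

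\medskip\noindent\textbf{Result 2.} \textit{Let $n\geq4$, let $g_{jl}$ and $T_{jl}$ be arbitrary, and let $u$ be regular on a dense set. The four-index equations (\ref{W}) and (\ref{Cons}), with the tensor (\ref{TF}), hold if and only if there is a constant $\Lambda$ such that}
\begin{equation}
\boxed{\;R_{jl}-\tfrac12g_{jl}R+\Lambda g_{jl}=\chi T_{jl}\;} \label{EL}
\end{equation}
\textit{They then hold for every observer field, and $T^{(F)}_{ijkl}$ is the same for all observers.}

\medskip
The constant $\Lambda$ occurs nowhere in (\ref{W}), (\ref{Cons}) or (\ref{TF}). It is fixed by the value of $G_{00}-\chi T_{00}$ at one event. Applying $\mathcal M$ to (\ref{EL}) restores the other part of the four-index equation:
\begin{equation}
\mathcal M[G]_{ijkl}=\chi T^{(M)}_{ijkl}-\frac{\Lambda}{n-1}(g_{ik}g_{jl}-g_{il}g_{jk}).
\end{equation}
The last term, which was added to the matter tensor in \cite{Moulin} for the Schwarzschild case, is here derived in general.

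\subsection{Examples of regular observers}\label{s33}
\textit{Rotating observers.} For the matrix (\ref{exc}) we find
\begin{equation}
|\omega|^2=\tfrac12\big(|v|^2|w|^2-(v\cdot w)^2\big),\qquad
|\sigma|^2=9|\omega|^2+9\,\frac{n-2}{n-1}\,(v\cdot w)^2. \label{nine}
\end{equation}
In every dimension, $u$ is therefore regular wherever
\begin{equation}
|\omega|>\tfrac13|\sigma|. \label{third}
\end{equation}
Moreover, the vorticity of (\ref{exc}) has rank at most two. For $n\geq5$, the condition $u\wedge du\wedge du\neq0$ on the one-form $u_j$ is thus also sufficient, and it does not involve the metric.

\textit{Observers orthogonal to a foliation.} When $\omega=0$, $u$ is regular exactly when the extrinsic curvature has no eigenvalue of multiplicity at least $n-2$. For $n=4$ this means three distinct eigenvalues. An example is a Bianchi I metric with three distinct Hubble rates, for which Cotton gravity alone leaves a free function of time \cite{CN}.

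\textit{Rotating black holes.} Consider $-N^2dt^2+\rho^2(d\varphi-\Omega dt)^2+\gamma$, where $\gamma$ is a Riemannian metric in the other $n-2$ coordinates and $N$, $\rho$, $\Omega$ depend only on these. The normal to the slices of constant $t$ has $K=\rho^2(d\Omega\otimes d\varphi+d\varphi\otimes d\Omega)/(2N)$. The eigenvalues are $\pm\rho|d\Omega|/(2N)$ and $0$, the last with multiplicity $n-3$. These observers are regular wherever $d\Omega\neq0$, including in an ergoregion. The Kerr--de Sitter metrics belong to this class.

\textit{Generic observers.} For any time-orientable metric, the exceptional first jets of unit timelike fields form two submanifolds of positive codimension. By Thom's jet transversality theorem \cite{GG}, the fields whose jet is transverse to both form a residual set in the Whitney topology. Each such field is regular on a dense set. The hypothesis of Result 2 thus excludes no time-orientable metric.

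\subsection{Optimality of the regularity condition}\label{s34}
We now show that every exceptional matrix occurs in a vacuum solution which violates (\ref{EL}). For $g=\phi^{-2}\eta$ and $T_{jl}=0$, the conformal transformation law of the Ricci tensor gives
\begin{equation}
Z_{jl}=\widehat G_{jl}=(n-2)\Big[\frac{\partial_j\partial_l\phi}{\phi}-\frac{\eta^{ik}\partial_i\phi\,\partial_k\phi}{2\phi^2}\,\eta_{jl}\Big]. \label{conf}
\end{equation}
Since $C_{ijkl}=0$, the Bianchi identity and part \ref{s24} show that (\ref{cod}) holds for every $\phi$.

Take any $\theta$, $v$, $w$. We may assume $v\neq0$, because a multiple of the identity can be written in the form (\ref{exc}) with $w=0$. Near the origin, we set
\begin{equation}
X=v_ax^a,\quad Y=w_ax^a,\quad \phi=1-\theta t-tX+X^2Y,\quad \vartheta=-dt+2X\,dY+Y\,dX.
\end{equation}
Differentiating twice gives
\begin{equation}
\partial_j\partial_l\phi=\vartheta_j\,\partial_lX+\vartheta_l\,\partial_jX. \label{hess}
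\end{equation}
The form $\vartheta$ is timelike near the origin, and we normalize it to define $u_j$. The tensor (\ref{hess}) vanishes on pairs of vectors orthogonal to $u$, so (\ref{iso}) holds. It has rank two, so $Z$ is nowhere proportional to $g$. At the origin we have $g=\eta$, $u_j=-\delta^0_j$ and $\Gamma^0_{ab}=\theta\delta_{ab}$, and therefore
\begin{equation}
K_{ab}=\partial_a\vartheta_b+\Gamma^0_{ab}=2v_aw_b+w_av_b+\theta\delta_{ab}.
\end{equation}
If $v$ and $w$ are non-zero and orthogonal, (\ref{nine}) gives $|\omega|=|\sigma|/3\neq0$ at the origin. For any $\varepsilon>0$ we then have $|\omega|>(\frac13-\varepsilon)|\sigma|$ on a whole neighbourhood. Together with (\ref{local}), this proves:

\medskip\noindent\textbf{Result 3.} \textit{A matrix $K_{ab}$ occurs in a solution of (\ref{W}), (\ref{Cons}), at a point where $G_{jl}-\chi T_{jl}$ is not proportional to $g_{jl}$, if and only if it is exceptional. It then occurs with $T_{jl}=0$. The factor $1/3$ in (\ref{third}) cannot be lowered in any dimension.}

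\subsection{Several observers}
Regularity can be dropped if (\ref{W}) is imposed for three fields $u^{(s)}$ which are pairwise non-proportional at each point. By (\ref{iso}), $D$ equals a multiple $\lambda_sg$ on the hyperplane orthogonal to $u^{(s)}$. Two such hyperplanes share a non-zero spacelike subspace, so the $\lambda_s$ have a common value $\lambda$. The quadratic form $D-\lambda g$ is then divisible by three non-proportional linear forms, and must be zero. The ordinary law $\nabla^jT_{jl}=0$ makes $\lambda$ constant and gives (\ref{EL}).

Two fields are not enough, even with (\ref{Cons}). For $\phi=1+t^2-(x^1)^2/4$ in (\ref{conf}), the Hessian is proportional to the symmetric product of the timelike forms $dt\pm dx^1/2$. Equation (\ref{iso}) holds for both of them, while (\ref{EL}) fails.

\section{Stationary metrics and the Schwarzschild metric}\label{s4}
In this section $\xi=Nu$ is a timelike Killing field which preserves $T_{jl}$. We then have $K_{ab}=\omega_{ab}$ and $u^j\nabla_ju_l=\nabla_l\ln N$. The tensor $Z$ and the quantities $\alpha$, $\beta$, $q$ in (\ref{Zform}) are invariant under $\xi$.

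\subsection{Rotating metrics}\label{s41}
Let $P=Z-\alpha g$ and $\zeta_j=P_{jl}\xi^l=-N(\beta u_j+q_j)$. Then $\beta$, $q$ and $P$ are linear functions of $\zeta$. So is $\nabla_i\alpha$, because $u^i\nabla_i\alpha=0$ and the contraction of (\ref{key}) on $b,c$ gives
\begin{equation}
(n-2)\,\alpha_a=-3\,\omega_{ab}q_b. \label{dalpha}
\end{equation}
Using first (\ref{cod}) and then $\mathcal L_\xi Z=0$, we obtain
\begin{equation}
\nabla_i(Z_{jl}\xi^l)=\xi^l\nabla_lZ_{ij}+Z_{jl}\nabla_i\xi^l=-Z_{il}\nabla_j\xi^l .
\end{equation}
With Killing's equation, this becomes
\begin{equation}
\nabla_i\zeta_j=-\xi_j\nabla_i\alpha-P_{il}\nabla_j\xi^l .
\end{equation}
Along any curve this is a linear homogeneous differential equation for $\zeta$. If $\zeta$ vanishes at one point, it therefore vanishes everywhere. Since $\sigma=0$, a point where $\omega\neq0$ is regular by (\ref{third}), and $\zeta=0$ there by (\ref{local}). We then have $Z=\alpha g$ everywhere, and we conclude as in part \ref{s32}:

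\medskip\noindent\textbf{Result 4.} \textit{If the Killing observers have non-zero vorticity at one point, then (\ref{W}) and (\ref{Cons}) are equivalent to (\ref{EL}) on the whole space-time.}

\subsection{Static metrics}\label{s42}
There remains the case $\omega\equiv0$, where $u$ is everywhere exceptional. We assume that the matter has no energy flux, $T_{0a}=0$. A static metric has $G_{0a}=0$, so $q=0$, and $\alpha$ is constant by (\ref{dalpha}). As $K=0$, the only component of (\ref{cod}) which is not yet satisfied is $\nabla_aZ_{00}=\nabla_0Z_{a0}$. It reads $\nabla_a\beta=-\beta\nabla_a\ln N$, so that $\beta=\kappa/N$ with $\kappa$ constant. Since $D=-(n-1)\alpha g+\beta h$, we find:

\medskip\noindent\textbf{Result 5.} \textit{For a static field with $T_{0a}=0$, the equations (\ref{W}) and (\ref{Cons}) are equivalent to}
\begin{equation}
G_{jl}+\Lambda g_{jl}=\chi T_{jl}+\frac{\kappa}{N}\,h_{jl}, \label{static}
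\end{equation}
\textit{with two constants $\Lambda$ and $\kappa$.}

\medskip
The constant $\kappa$ is zero if $D_{jl}\ell^j\ell^l=0$ for one non-zero null vector $\ell$ at one point, because $h_{jl}\ell^j\ell^l>0$. It is also zero if $N\to0$ along a sequence on which $R$ and $\tr T$ stay bounded, as the trace of (\ref{static}) shows. A regular Killing horizon therefore forces (\ref{EL}), with no spatial symmetry assumed.

\subsection{Schwarzschild metric in \textit{n} dimensions}\label{s43}
Let $T_{jl}=0$ and $ds^2=-A(r)dt^2+B(r)dr^2+r^2d\Omega^2_{n-2}$. In the orthonormal frame,
\begin{equation}
G_{00}=\frac{n-2}{2r^{n-2}}\Big[r^{n-3}\Big(1-\frac1B\Big)\Big]',\qquad
G_{00}+G_{11}=\frac{n-2}{2rB}\,\frac{(AB)'}{AB}. \label{sph}
\end{equation}
The Weyl equation alone is $G_{11}=G_{22}$, which the metric of every static perfect fluid sphere satisfies. By (\ref{sph}), the relation $AB=1$ used in \cite{Moulin} supplies the remaining trace-free Einstein equation. This recovers the result of that paper.

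Let us now use (\ref{Cons}) instead of $AB=1$. Equation (\ref{static}) gives $G_{00}=\Lambda$ and $G_{00}+G_{11}=\kappa/\sqrt A$, which integrate to
\begin{equation}
\frac1B=1-\frac{k}{r^{n-3}}-\frac{2\Lambda r^2}{(n-1)(n-2)},\qquad
\sqrt{AB}=k_0+\frac{\kappa}{n-2}\int_{r_0}^r s\,B(s)^{3/2}ds, \label{gen}
\end{equation}
with constants $k$ and $k_0$. The angular components of (\ref{static}) then hold as well. Indeed, $G+\Lambda g-\kappa h/N$ is conserved, and its radial divergence reduces to a non-zero multiple of its angular component. Thus (\ref{gen}) is the general solution.

The function $1/B$ always has the Schwarzschild--de Sitter form. If there is a regular horizon, or if $(AB)'$ vanishes at a single radius, then $\kappa=0$. After a rescaling of $t$ we then obtain $A=1/B$, which is Tangherlini's metric with a cosmological constant \cite{Tangherlini}.

\section{Friedmann-Lema\^itre-Robertson-Walker metric}\label{s5}
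One may ask whether another tidal tensor, built covariantly from $g_{jl}$ and $T_{jl}$ alone, could give Result 2 without an observer field. Consider an FLRW metric with an arbitrary scale factor and $T_{jl}=0$. At each point, such a tensor would be invariant under the isotropy group $O(n-1)$, whatever number of derivatives it contains.

An invariant tensor with the symmetries of the Weyl tensor is zero. In the comoving decomposition (\ref{blocks}), invariance makes $E$ proportional to $h$ and $W$ proportional to $h\wedge h$, and both are traceless. The block $H$ changes sign under $e_a\to-e_a$. Hence $C=T^{(F)}=0$, and (\ref{W}) and (\ref{Cons}) hold for every scale factor. Some structure besides $g_{jl}$ and $T_{jl}$ is therefore unavoidable.

With the tensor (\ref{TF}), the comoving field $U$ is exceptional and also leaves the scale factor free. For matter with the FLRW symmetry we have $D=\lambda g+\beta\,U\otimes U$, and another observer field finds $D_{\langle ab\rangle}=\beta\,U_{\langle a}U_{b\rangle}$. If it moves relative to $U$, the Weyl equation gives $\beta=0$, and conservation makes $\lambda$ constant. We thus obtain both Friedmann equations, with $\Lambda=-\lambda$. The comoving treatment of \cite{Moulin} determined only the spatial geometry.

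\section{Conclusion}
We have determined the tidal field tensor of the four-index theory for every metric, every source and every dimension $n\geq4$. It is given by (\ref{TF}), is unique under requirements (i) and (ii), and reduces to Moulin's formula where the latter was derived.

For one observer field which is regular on a dense set, and in particular when $3|\omega|>|\sigma|$, we have proved the equivalence
\begin{equation*}
\left\lbrace
\begin{aligned}
&C_{ijkl}=-(n-3)\chi\,T^{(F)}_{ijkl}\\
&\nabla^i\big(T^{(M)}_{ijkl}+T^{(F)}_{ijkl}\big)=0
\end{aligned}\right.
\qquad\Longleftrightarrow\qquad
G_{jl}+\Lambda g_{jl}=\chi T_{jl}\quad\text{for some constant }\Lambda .
\end{equation*}
Among pointwise conditions on the spatial velocity gradient, regularity is the weakest which forces $G_{jl}-\chi T_{jl}$ to be proportional to the metric at the same point. The appearance of $\Lambda$ by integration is thus a general property of the four-index equations. For regular observers these equations place no further constraint on the solutions of general relativity, and they do not select the value of $\Lambda$.

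For exceptional observers, we have integrated the static case without energy flux, where exactly one more constant appears. A complete classification of the time-dependent exceptional solutions remains open.

\end{document}
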